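\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A closed-form counterexample]{A closed-form counterexample to Wente's estimate for the Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hirsch's theorem that Wente's inequality fails under Neumann boundary conditions: for the Jacobian of a M\"obius automorphism of the disc, the solution can be written down. The same maps settle the case of Robin conditions.
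\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Wente's inequality says that a Jacobian determinant is a better right-hand side for the Laplace equation than a general integrable function. On the unit disc $D\subset\R^2$, consider
\begin{equation}\label{eq:Dirichlet}\left\{\begin{aligned}
-\Delta u &= f &&\text{ in } D,\\
u &= 0 &&\text{ on } \partial D.
\end{aligned}\right.\end{equation}

\begin{theorem}[\cite{Wente, BrezisCoron}]\label{thm.wente}
If $f=\det(\nabla V)$ with $V\in H^1(D,\R^2)$, the solution $u\in W^{1,1}_0(D)$ of \eqref{eq:Dirichlet} satisfies
\[ \norm{u}_{L^\infty(D)}+\norm{\nabla u}_{L^2(D)}\le C\norm{\nabla V}_{L^2(D)}^2. \]
\end{theorem}

The corresponding Neumann problem, with $\nu$ the outer normal, is\footnote{The minus sign in the boundary condition is forced by the divergence theorem; the 2017 preprint of \cite{Hirsch} prints a plus. Remark \ref{rem.homogeneous} gives an example with $\int_D f=0$, for which the sign plays no role.}
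\begin{equation}\label{eq:Neumann}\left\{\begin{aligned}
-\Delta u &= f &&\text{ in } D,\\
\frac{\partial u}{\partial\nu} &= -\frac1{2\pi}\int_D f &&\text{ on } \partial D.
\end{aligned}\right.\end{equation}
Here the estimate survives if one component of $V$ vanishes on $\partial D$, see \cite{DaLioPalmurella, DaLioPalmurellaRiviere}, and \cite{ChengLinZhou} for a recent application. In general it is false, even if $\nabla V$ is measured in the stronger Lorentz norm $L^{2,1}$. The purpose of this note is a direct proof of this fact.

\begin{theorem}[Hirsch \cite{Hirsch}]\label{thm.neumann}
There are maps $V_n\in C^\infty(\overline D,\R^2)$ with $\sup_n\norm{\nabla V_n}_{L^{2,1}(D)}<\infty$ such that any solutions $u_n\in W^{1,1}(D)$ of \eqref{eq:Neumann} with $f=\det(\nabla V_n)$ satisfy
\[ \norm{u_n}_{L^\infty(D)}\to\infty \quad\text{and}\quad \norm{\nabla u_n}_{L^2(D)}\to\infty. \]
\end{theorem}

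We also recover the version for mixed conditions of Robin type, in which $\tau$ is the counterclockwise unit tangent.

\begin{theorem}[Hirsch \cite{Hirsch}]\label{thm.robin}
Let $E\subset\partial D$ be relatively open with $0<\mathcal H^1(E)<2\pi$, and let $\alpha>0$, $\beta\in\R$, $\gamma\ge0$. There are maps $V_n\in C^\infty(\overline D,\R^2)$ with $\sup_n\norm{\nabla V_n}_{L^{2,1}(D)}<\infty$ such that any solutions $u_n\in W^{1,1}(D)$ of
\begin{equation}\label{eq:Robin}\left\{\begin{aligned}
-\Delta u &= f &&\text{ in } D,\\
\alpha\frac{\partial u}{\partial\nu}+\beta\frac{\partial u}{\partial\tau}+\gamma u &= 0 &&\text{ on } E,\\
u &= 0 &&\text{ on } \partial D\setminus E
\end{aligned}\right.\end{equation}
with $f=\det(\nabla V_n)$ satisfy $\norm{\nabla u_n}_{L^2(D)}\to\infty$.
\end{theorem}

Section \ref{sec.known} fixes the definitions. Theorem \ref{thm.neumann} is proved in Section \ref{sec.proof} and Theorem \ref{thm.robin} in Section \ref{sec.robin}. The appendix turns the sequence into a single explicit map, without the inductive functional analytic construction of \cite{Hirsch}.

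The closest earlier work is \cite{Hirsch}, where $V_n$ is a truncated M\"obius map concentrating at a boundary point. The solution is split there into a Dirichlet part, bounded by Theorem \ref{thm.wente}, and a harmonic part, shown to be large by means of the Dirichlet to Neumann map and a blow-up in the dual of $H^1$. We take from that paper the use of M\"obius maps, which Hirsch credits to V.~Millot, and the way their $L^{2,1}$ norm is estimated. Our observation is that for an untruncated automorphism of the disc both parts are elementary functions, so that the theorem can be read off from one formula. Neither Theorem \ref{thm.wente} nor any boundary operator or duality argument is needed for this. Independently of Hirsch, Da Lio and Palmurella \cite{DaLioPalmurella} gave counterexamples with $V\in H^1\cap L^\infty$, using a representation formula on the half-plane and fractional Sobolev spaces on its boundary.

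\section{Some standard facts}\label{sec.known}

We identify $\R^2$ with $\C$. A holomorphic map $V$ satisfies
\begin{equation}\label{eq:holomorphic}
\det(\nabla V)=\abs{V'}^2,\qquad \abs{\nabla V}=\sqrt2\,\abs{V'},\qquad \Delta\abs{V}^2=4\abs{V'}^2.
\end{equation}
The Lorentz norm is
\[ \norm{g}_{L^{2,1}(D)}=2\int_0^\infty\abs{\{z\in D\colon\abs{g(z)}>t\}}^{1/2}\,dt. \]
It obeys the triangle inequality \cite{Lorentz}, which we use only in Remark \ref{rem.homogeneous} and in the appendix.

\begin{definition}
Let $f\in L^1(D)$. A function $u\in W^{1,1}(D)$ solves \eqref{eq:Neumann} if
\begin{equation}\label{eq:weakNeumann}
\int_D f\psi=\int_D\nabla u\cdot\nabla\psi+\frac1{2\pi}\int_D f\int_{\partial D}\psi
\end{equation}
for all Lipschitz functions $\psi$ on $\overline D$ (equivalently, by mollification, for all smooth ones).
\end{definition}

\begin{lemma}\label{lem.unique}
Two solutions of \eqref{eq:Neumann} differ by a constant.
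\end{lemma}

\begin{proof}
The difference is harmonic by Weyl's lemma, so it has the form $w=\Re\sum_{k\ge0}c_kz^k$. For $k\ge1$, take $\psi=\Re(c_kz^k)$ in \eqref{eq:weakNeumann}. Since $\nabla w\in L^1(D)$, we get
$0=\lim_{\rho\uparrow1}\int_{\abs z<\rho}\nabla w\cdot\nabla\psi=\pi k\abs{c_k}^2$.
\end{proof}

\section{Proof of Theorem \ref{thm.neumann}}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.neumann}]
For $\frac12\le r<1$ consider the automorphism of the disc
\[ m_r(z)=\frac{z-r}{1-rz},\qquad m_r'(z)=\frac{1-r^2}{(1-rz)^2}. \]
It is smooth on $\overline D$, and its Jacobian $f=\abs{m_r'}^2$ has integral $\abs D=\pi$. We claim that \eqref{eq:Neumann} is solved by
\begin{equation}\label{eq:solution}
u=h+\frac{1-\abs{m_r}^2}{4},\qquad\text{where } h(z)=-\log\abs{1-rz}.
\end{equation}
Indeed, $h$ is harmonic near $\overline D$, so $-\Delta u=f$ by \eqref{eq:holomorphic}. Moreover $1-\abs{m_r}^2=(1-r^2)(1-\abs z^2)/\abs{1-rz}^2$, so for $\abs z=1$
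\[
\frac{\partial u}{\partial\nu}
=\frac{r\Re z-r^2}{\abs{1-rz}^2}-\frac{1-r^2}{2\abs{1-rz}^2}
=-\frac{1-2r\Re z+r^2}{2\abs{1-rz}^2}
=-\frac12=-\frac1{2\pi}\int_D f.
\]

On $\partial D$ the function $u$ agrees with the harmonic function $h=\Re\sum_{k\ge1}r^kz^k/k$. Evaluating at $\pm1$, and using Dirichlet's principle, we find
\begin{equation}\label{eq:blowup}
u(1)-u(-1)=\log\frac{1+r}{1-r},\qquad
\int_D\abs{\nabla u}^2\ge\int_D\abs{\nabla h}^2=\pi\sum_{k\ge1}\frac{r^{2k}}k.
\end{equation}
Both quantities tend to infinity as $r\uparrow1$, and neither changes if a constant is added to $u$. By Lemma \ref{lem.unique}, the $L^\infty$ norm and the Dirichlet energy of every solution therefore blow up.

Finally, the set $\{z\in D\colon\abs{m_r'(z)}>t\}$ lies in the disc with centre $1/r$ and radius $r^{-1}\sqrt{(1-r^2)/t}$, and it is empty for $t\ge\frac{1+r}{1-r}$. Hence
\begin{equation}\label{eq:Lorentz}
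\norm{m_r'}_{L^{2,1}(D)}\le\frac2r\int_0^{\frac{1+r}{1-r}}\sqrt{\frac{\pi(1-r^2)}{t}}\,dt=4\sqrt\pi\,\frac{1+r}r\le12\sqrt\pi.
\end{equation}
The theorem follows with $V_n=m_{r_n}$ and $r_n=n/(n+1)$.
\end{proof}

\begin{remark}\label{rem.homogeneous}
The boundary condition can be made homogeneous. The map $W(z)=m_r(z)+\overline{m_r(-z)}$ has a gradient bounded in $L^{2,1}$ by \eqref{eq:Lorentz}. Its Jacobian $\abs{W_z}^2-\abs{W_{\bar z}}^2=f(z)-f(-z)$ has integral zero. The corresponding solution is $w(z)=u(z)-u(-z)$, and $\partial w/\partial\nu=0$. As in \eqref{eq:blowup},
\[ w(1)-w(-1)=2\log\frac{1+r}{1-r}\to\infty,\qquad \int_D\abs{\nabla w}^2\ge4\pi\sum_{k\text{ odd}}\frac{r^{2k}}k\to\infty. \]
\end{remark}

Summing the maps $m_r$ along a sparse sequence of parameters gives the following statement, also due to Hirsch \cite{Hirsch}. We prove it in the appendix.

\begin{corollary}\label{cor.neumann}
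There is $V\in H^1\cap L^\infty(D,\R^2)$ with $\nabla V\in L^{2,1}(D)$ such that no solution of \eqref{eq:Neumann} with $f=\det(\nabla V)$ belongs to $H^1(D)$.
\end{corollary}

\section{Boundary conditions of Robin type}\label{sec.robin}

For \eqref{eq:Robin} one test function takes the place of the formula \eqref{eq:solution}. The mechanism is the one in \cite{Hirsch}: a point has zero $H^1$ capacity.

By Stokes' theorem, $\int_{\partial D}\psi\,\partial_\tau u=\int_D\det(\nabla\psi,\nabla u)$ for smooth functions. Accordingly, $u\in W^{1,1}(D)$ solves \eqref{eq:Robin} if its trace vanishes on $\partial D\setminus E$ and
\begin{equation}\label{eq:weakRobin}
\alpha\int_D f\psi=\alpha\int_D\nabla u\cdot\nabla\psi+\beta\int_D\det(\nabla\psi,\nabla u)+\gamma\int_{\partial D}u\psi
\end{equation}
for all Lipschitz $\psi$ vanishing near $\partial D\setminus E$. Recall the trace and Poincar\'e inequality: if the trace of $v\in H^1(D)$ vanishes on a set $S\subset\partial D$ of positive length, then
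\begin{equation}\label{eq:trace}
\norm v_{L^2(D)}+\norm v_{L^2(\partial D)}\le C_S\norm{\nabla v}_{L^2(D)}.
\end{equation}
Since the $\beta$-term is antisymmetric, the Lax--Milgram lemma provides a solution in $H^1(D)$ whenever $f\in L^2(D)$. Furthermore, by \eqref{eq:weakRobin} and \eqref{eq:trace}, every solution $u\in H^1(D)$ satisfies
\begin{equation}\label{eq:dual}
\int_D f\psi\le C\norm{\nabla u}_{L^2(D)}\norm{\nabla\psi}_{L^2(D)},\qquad C=C(\alpha,\beta,\gamma,E).
\end{equation}

After a rotation, $1\in E$. Fix $\delta\in(0,1)$ with $\overline{B_\delta(1)}\cap\partial D\subset E$. For $0<\epsilon<\delta/2$ we use the standard logarithmic cut-off
\[ \psi_\epsilon(z)=\min\Bigl\{1,\ \frac{\log^+(\delta/\abs{z-1})}{\log(\delta/(2\epsilon))}\Bigr\}, \]
which is admissible in \eqref{eq:weakRobin}.

\begin{lemma}\label{lem.cutoff}
For every holomorphic $V\colon D\to\C$,
\[ \int_D\abs{V'}^2\psi_\epsilon\ge\pi\epsilon^2\abs{V'(1-\epsilon)}^2,\qquad\text{while}\qquad \int_D\abs{\nabla\psi_\epsilon}^2\le\frac{2\pi}{\log(\delta/(2\epsilon))}. \]
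\end{lemma}

\begin{proof}
We have $\psi_\epsilon\ge0$, and $\psi_\epsilon=1$ on $B_\epsilon(1-\epsilon)\subset D$. So the first bound is the mean value inequality for the subharmonic function $\abs{V'}^2$. The second follows by integrating in polar coordinates over $2\epsilon<\abs{z-1}<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.robin}]
Let $V=m_r$ with $r=1-\epsilon$, so that
\begin{equation}\label{eq:peak}
\epsilon\,m_r'(1-\epsilon)=\frac1{1+r}\ge\frac12.
\end{equation}
Let $u$ be a solution with $f=\abs{m_r'}^2$. If $\nabla u\notin L^2(D)$ there is nothing to estimate. Otherwise $u\in H^1(D)$, and Lemma \ref{lem.cutoff} together with \eqref{eq:dual} gives
\[ \frac\pi4\le\int_D f\psi_\epsilon\le C\norm{\nabla u}_{L^2(D)}\sqrt{\frac{2\pi}{\log(\delta/(2\epsilon))}}. \]
Thus $\norm{\nabla u}_{L^2(D)}\to\infty$ as $\epsilon\to0$, and the Lorentz bound is \eqref{eq:Lorentz}.
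\end{proof}

The Robin counterpart of Corollary \ref{cor.neumann}, again from \cite{Hirsch}, has the same proof.

\begin{corollary}\label{cor.robin}
For $E,\alpha,\beta,\gamma$ as in Theorem \ref{thm.robin}, there is $V\in H^1\cap L^\infty(D,\R^2)$ with $\nabla V\in L^{2,1}(D)$ such that no solution of \eqref{eq:Robin} with $f=\det(\nabla V)$ belongs to $H^1(D)$.
\end{corollary}

\appendix
\section{A single explicit map}

\begin{proof}[Proof of Corollaries \ref{cor.neumann} and \ref{cor.robin}]
In the Robin case take $\delta$ as in Section \ref{sec.robin}, and in the Neumann case take $\delta=\frac12$. Set
\[ V=\sum_{k\ge1}2^{-k}\,m_{1-\epsilon_k},\qquad \epsilon_k=\exp(-32^k). \]
The series converges uniformly, so $V$ is holomorphic with $\abs V\le1$. The triangle inequality and monotone convergence give $\norm{V'}_{L^2(D)}\le\sqrt\pi$ and, by \eqref{eq:Lorentz}, $\norm{V'}_{L^{2,1}(D)}\le12\sqrt\pi$.

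Every $m_r'$ is positive on the interval $(-1,1)$. Keeping only the $k$-th term and using \eqref{eq:peak}, we get $\epsilon_kV'(1-\epsilon_k)\ge2^{-k-1}$. For $f=\abs{V'}^2$ and large $k$, Lemma \ref{lem.cutoff} then yields
\begin{equation}\label{eq:lacunary}
\int_D f\psi_{\epsilon_k}\ge\pi\,4^{-k-1},\qquad \norm{\nabla\psi_{\epsilon_k}}_{L^2(D)}\le C\,32^{-k/2}.
\end{equation}
If there were a solution in $H^1(D)$, we would have $\int_D f\psi_{\epsilon_k}\le K\norm{\nabla\psi_{\epsilon_k}}_{L^2(D)}$ with $K$ independent of $k$. For the Robin problem this is \eqref{eq:dual}. For the Neumann problem it follows from \eqref{eq:weakNeumann} and \eqref{eq:trace}, because $\psi_{\epsilon_k}$ vanishes on the left half of $\partial D$. Since $\sqrt{32}>4$, this contradicts \eqref{eq:lacunary}.
\end{proof}

\end{document}
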